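\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\cat}{\mathscr C}
\newcommand{\T}{\mathscr T}
\newcommand{\Sk}{\mathsf S}
\newcommand{\K}{\mathsf K}
\newcommand{\J}{\mathsf J}
\newcommand{\Kb}{\overline{\mathsf K}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\unit}{\mathbb I}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ve}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Admissible skein modules of 3--manifolds]
{Admissible skein modules of 3--manifolds for quantum $\slt$ via deformation of the Kauffman bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

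\begin{abstract}
In this paper we determine the admissible skein module associated to the projective modules of Lusztig's quantum $\slt$ at a root of unity. For every compact connected oriented 3--manifold it is the special fiber of an explicit submodule of the Kauffman bracket skein module over a ring of power series. We deduce that its dimension for the lens space $L(p,q)$ is $\lfloor p/2\rfloor+1$ and we give an explicit basis. This answers a question of Bakshi, Jubeir and Kolt.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The Kauffman bracket skein module of a 3--manifold is spanned by its framed links, subject to the Kauffman relations. One of the first computations is due to Hoste and Przytycki \cite{HP}: the module of $L(p,q)$ is free of rank $\lfloor p/2\rfloor+1$. At a root of unity, killing the last Jones-Wenzl idempotent gives the reduced skein module. It underlies the skein theoretic approach to the Witten-Reshetikhin-Turaev invariants (see \cite{Li,Si}).

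Non-semi-simple invariants such as those of \cite{CGP1} use the objects which are discarded in this reduction. They do not satisfy all skein relations, but only those which leave a projective edge outside the ball where the relation is applied. The corresponding \emph{admissible skein modules} were introduced by Costantino, Geer and Patureau-Mirand \cite{CGP2}. They are the state spaces of the $(3+1)$--dimensional theories of \cite{CGHP}, and they extend to skein categories \cite{BH}.

Few of these modules have been computed for closed 3--manifolds. For a modular category, such as that of the small quantum group at a root of odd order, they are one dimensional \cite{CGHP}. For Lusztig's quantum group, Kinnear \cite{Ki} associates to a closed 3--manifold a line bundle on its character stack, under restrictions on the root of unity. This predicts the size of the skein module but does not provide skeins which form a basis. Recently Bakshi, Jubeir and Kolt \cite{BJK} studied lens spaces. For a finite ideal they describe the module as a quotient of the abelianization of the endomorphism algebra of a generator. They ask in \cite[Section 5]{BJK} for an explicit basis when the ideal consists of the projective modules of quantum $\slt$ at a root of unity.

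\subsection{Aim of this paper}
We answer this question for Lusztig's form of quantum $\slt$, which has infinitely many indecomposable projective modules. The answer holds for all lens spaces and for roots of unity of both parities. It is derived from a result on arbitrary 3--manifolds, which reduces the computation of the admissible skein module to that of the Kauffman bracket skein module.

\subsection{Summary of results}
Let $\zeta$ be a root of unity such that $\zeta^4$ has order $r\geq2$. Let $R=\C[[h]]$ and $A=\zeta e^h$. For a compact connected oriented 3--manifold $M$, let $\K_R(M)$ be its Kauffman bracket skein module over $R$ with parameter $A$. No completion is taken. Let $\J(M)\subset\K_R(M)$ be the submodule spanned by the skeins which contain the Jones-Wenzl idempotent $f_{r-1}$. Then
$$\K(M)=\K_R(M)/h\K_R(M)\qquad\text{and}\qquad\Kb(M)=\K_R(M)/\J(M)$$
are the Kauffman bracket skein module at $\zeta$ and the reduced skein module. Let $\Sk(M)$ be the admissible skein module at $\zeta$ (Definition \ref{D:adm}). Finally, let $o$ be a small unknot colored by the Steinberg module.

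\begin{teo}\label{T:main}
There is a natural isomorphism $\Sk(M)\cong\J(M)/h\J(M)$. Moreover, there is an exact sequence
\begin{equation}\label{E:seq}
\K_R(M)[h]\longrightarrow\Kb(M)\xrightarrow{\ x\mapsto x\sqcup o\ }\Sk(M)\longrightarrow\K(M)\longrightarrow\Kb(M)\longrightarrow0,
\end{equation}
where $\K_R(M)[h]$ is the submodule killed by $h$ and the unlabeled maps are the natural ones.
\end{teo}

For $M=L(p,q)$ this gives $\dim\Sk(M)=\lfloor p/2\rfloor+1$. In Theorem \ref{T:lens} we give a basis made of the two cores of a genus one Heegaard splitting and the unknot $o$.

Several of the tools are known. The operation $x\mapsto x\sqcup o$ is used in \cite{CGP1} to define the invariant $\mathsf N_r^0$. Heidersdorf and Wenzl \cite{HW} obtain modified traces by lifting tilting modules to a local ring and dividing the trace by a power of $h$. For $\slt$ this is essentially the case $M=S^3$ of the theorem. We also use Lickorish's handle slide identity \cite{Li} and the Frohman-Gelca description of the skein algebra of the torus \cite{FG}. For the use of Heegaard splittings and of Morita equivalence in such computations, see \cite{Mc,GJV}.

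\subsection{The main difficulty}
The heart of Theorem \ref{T:main} is that, over $R$, the admissible skein module injects into $\K_R(M)$. This is not a local statement. Two admissible skeins which are equal in $\K_R(M)$ are related by a sequence of relations which may pass through links with no projective edge. We must replace it by a sequence of admissible relations. The deformation is needed here: at $h=0$ the map is not injective even for $S^3$, where it sends $o$ to zero.

\subsection{Open questions}
Our proof uses that the quotient of the category of tilting modules by its projective objects is semi-simple. This fails in higher rank, and we do not know whether Theorem \ref{T:main} has an analogue there. It is also asked in \cite{BJK} which lens spaces the invariants studied there fail to distinguish for a general category. We do not treat that question beyond the present case, where the dimension is independent of $q$.

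\subsection{Organization of the paper}
Section \ref{S:def} contains the definitions. In Section \ref{S:ex} we state the result on lens spaces and give two other applications. Theorem \ref{T:main} is proved in Section \ref{S:proof} and the result on lens spaces in Section \ref{S:lens}.

\section{The modules $\Sk(M)$ and $\Sk_R(M)$}\label{S:def}

\subsection{Notation}
All 3--manifolds are compact, connected and oriented. Let
$$[n]=\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}},\qquad\Delta_n=(-1)^n[n+1],\qquad\ve=\zeta^{2r}\in\{\pm1\}.$$
The elements $[1],\dots,[r-1]$ are units of $R$ and $[r]$ generates $hR$. If $\ve=-1$ then $\zeta$ has order $4r$. If $\ve=1$ then $r$ is odd and $\zeta^2$ has order $r$. The Chebyshev polynomials are defined by $e_0=1$, $e_1=z$ and $e_{n+1}=ze_n-e_{n-1}$. For a framed knot $k$, the skein $e_n(k)$ is the corresponding linear combination of parallel copies of $k$.

\subsection{Tilting modules}
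Let $\cat$ be the category of finite dimensional type 1 modules over Lusztig's divided power form of quantum $\slt$ at the parameter $\zeta^2$. We give it the ribbon structure in which the two dimensional module $V$ satisfies the Kauffman relations at $\zeta$.

Let $\T_R$ be the additive and idempotent completion of the Temperley-Lieb category over $R$. Its generating object is also denoted $V$. For $n\leq r-1$ the Jones-Wenzl idempotent $f_n$ is defined over $R$. Let $V_n$ be its image and let $\St=V_{r-1}$. Over the fraction field of $R$, the object $V_n$ is defined for all $n$, and these objects are simple and pairwise non-isomorphic. We use the following standard facts (see \cite{An,AT,HW}).
\begin{enumerate}[(T1)]
\item The morphism spaces of $\T_R$ are free of finite rank, and its reduction modulo $h$ is the category of tilting modules of $\cat$. Each object is a direct sum of indecomposable objects $T(n)$, $n\geq0$, with $T(n)=V_n$ for $n\leq r-1$.
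\item Let $n=kr-1+j$ with $k\geq1$ and $0\leq j<r$. Over the fraction field, $T(n)$ becomes $V_n$ if $j=0$ and $V_n\oplus V_{n-2j}$ otherwise.
\item The retracts of objects $\St\otimes Y$ are exactly the direct sums of the $T(n)$ with $n\geq r-1$. Their reductions are the projective objects of $\cat$.
\end{enumerate}
The objects of $\T_R$ described in (T3) will also be called \emph{projective}.

\subsection{Admissible skeins}
A colored ribbon graph in $M$ is \emph{admissible} if one of its edges has a projective color. A \emph{skein relation} is a linear combination of graphs which agree outside a ball and whose parts inside the ball add up to the zero morphism. It is \emph{admissible} if a portion of a projective edge lies outside the ball.

\begin{defi}[\cite{CGP2,CGHP}]\label{D:adm}
The \emph{admissible skein module} $\Sk(M)$ is the vector space spanned by the isotopy classes of admissible $\cat$-colored ribbon graphs in $M$, modulo admissible skein relations. The $R$-module $\Sk_R(M)$ is defined in the same way from $\T_R$.
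\end{defi}

It is standard that this module is unchanged if all the edges are required to be projective (see \cite{CGP2,BH}). Indeed, one can pull a projective edge along the whole graph and fuse it with the other edges, and two ways of doing so are compared by doing both. In particular we may use only tilting modules as colors.

The skein module of all $\T_R$-colored graphs, with all skein relations, is $\K_R(M)$. So there is a natural map
$$\iota_M:\Sk_R(M)\to\K_R(M),$$
and by (T3) its image is $\J(M)$. Any skein relation applied away from a projective edge is admissible. In particular $x\mapsto x\sqcup o$ is a well defined map $\K_R(M)\to\Sk_R(M)$, and
\begin{equation}\label{E:o}
\iota_M(x\sqcup o)=\Delta_{r-1}\,x=\pm[r]\,x.
\end{equation}
Hence $h\K_R(M)\subset\J(M)$ and $\Kb(M)$ is a quotient of $\K(M)$.

\section{Examples and applications}\label{S:ex}

\subsection{Lens spaces}
Let $p\geq1$ and write $L(p,q)=H_1\cup H_2$ as a union of two solid tori. Let $k_1$ and $k_2$ be their cores, with any framings and orientations. Define the unit $u$ of $\Z/p\Z$ by $[k_1]=u[k_2]$ in $H_1(L(p,q);\Z)$. Thus $u=\pm q^{\pm1}$, depending on conventions. Let $d=\gcd(p,2r)$, let $v_2$ be the $2$-adic valuation, and define $\mathcal M\subset\Z/d\Z$ by
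$$\mathcal M=\begin{cases}
\{0,d/2\}&\text{if $\ve=1$ and $p$ is even,}\\
\{d/2\}&\text{if $\ve=-1$ and $v_2(p)=v_2(2r)$,}\\
\{0\}&\text{otherwise.}
\end{cases}$$
For $m\in\mathcal M$ let $n_m$ be the least positive integer congruent to $m+u$ modulo $d$. Let $\mathcal N$ be the set of integers $n$ with $0<n<p/2$ if $\ve=1$, and with $0<n\leq p/2$ if $\ve=-1$. In every case
\begin{equation}\label{E:count}
|\mathcal N|+|\mathcal M|=\lfloor p/2\rfloor+1.
\end{equation}
We write $\St(k_1)$ for the knot $k_1$ colored by $\St$.

\begin{teo}\label{T:lens}
The skeins
$$\St(k_1)\cup e_{n-1}(k_2)\quad(n\in\mathcal N)\qquad\text{and}\qquad e_{n_m-1}(k_2)\sqcup o\quad(m\in\mathcal M)$$
form a basis of $\Sk(L(p,q))$.
\end{teo}
The proof is given in Section \ref{S:lens}.

\begin{example}
For $S^3$ the basis is $\{o\}$. For $\mathbb RP^3$ it is $\{o,\ k_2\sqcup o\}$ if $\ve=1$. If $\ve=-1$ it is $\{\St(k_1),\ o\}$ for even $r$ and $\{\St(k_1),\ k_2\sqcup o\}$ for odd $r$. The last case reflects the vanishing of the $SU(2)$ invariant of $\mathbb RP^3$ for odd $r$.
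\end{example}

\subsection{Comparison with the Kauffman bracket}
\begin{cor}\label{C:dim}
The space $\Sk(M)$ is finite dimensional if and only if $\K(M)$ is. If $\K_R(M)$ is torsion free, then there is an exact sequence
$$0\to\Kb(M)\to\Sk(M)\to\K(M)\to\Kb(M)\to0$$
and $\dim\Sk(M)=\dim\K(M)$.
\end{cor}
\begin{proof}
Modulo $\J(M)$, any $r-1$ parallel strands can be replaced by diagrams with fewer through strands. So $\Kb(M)$ is spanned by the multicurves in a handlebody of a handle decomposition of $M$ which cross each disc of a fixed cut system at most $r-2$ times. Thus it is finite dimensional, and the corollary follows from \eqref{E:seq}.
\end{proof}
The hypothesis of the second statement holds for lens spaces \cite{HP} and for all thickened surfaces \cite{Pr}.

\subsection{Non-semi-simple invariants as regular values}
A linear form on $\Sk(M)$ is an invariant of admissible graphs in $M$ which satisfies the admissible relations. The next statement says that such invariants come from generic $A$.

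\begin{cor}
Suppose that $\K_R(M)$ is free and let $\mathsf N$ be a linear form on $\Sk(M)$. Then there is an $R$-linear map $\varphi:\K_R(M)\to h^{-1}R$ which takes values in $R$ on admissible graphs and reduces on them to $\mathsf N$ modulo $h$.
\end{cor}
\begin{proof}
The submodule $\J(M)$ is free, so $\mathsf N:\J(M)/h\J(M)\to\C$ lifts to $\varphi:\J(M)\to R$. Extend it by $\varphi(x)=h^{-1}\varphi(hx)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Idea of the proof}
We show that $\iota_M$ is injective by following a handle decomposition. For a ball this is a computation with tilting modules. For a handlebody we find a spanning set of $\Sk_R$ whose image is triangular in the basis of multicurves. To attach a $2$-handle we add a Kirby color along its attaching curve. This multiplies skeins by a unit once the handle is attached, and it turns every handle slide relation into an admissible skein.

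\subsection{Useful lemmas}
\begin{lemma}\label{L:base}
We have $\Sk(M)=\Sk_R(M)/h\Sk_R(M)$.
\end{lemma}
\begin{proof}
By (T1), each admissible graph colored by tilting modules lifts to $R$, and two lifts agree modulo $h$ by linearity in the coupons. Lift an admissible relation term by term. Inside its ball the lift evaluates to $hg$ for some morphism $g$. So in $\Sk_R(M)$ it equals $h$ times the admissible graph with the coupon $g$. Therefore lifting is inverse to reduction.
\end{proof}

For an object $X$ of $\T_R$, let $\Sk_R(B;X)$ be the admissible skein module of graphs in a ball with one edge ending on the boundary, colored by $X$.

\begin{lemma}\label{L:ball}
The evaluation $\Sk_R(B;X)\to\Hom(\unit,X)$ is injective.
\end{lemma}
\begin{proof}
Both sides are additive in $X$, so we may assume that $X$ is indecomposable. If $X$ is projective, then replacing a graph by a single coupon is an admissible relation, and the map is bijective.

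Otherwise $X=V_s$ with $s\leq r-2$. Pull a projective edge down to the bottom of the ball and evaluate the rest of the graph. This shows that $\Sk_R(B;V_s)$ is spanned by graphs $\unit\to P\to V_s$, made of two coupons joined by a projective edge. We may take $P$ indecomposable. By (T1) and (T2), $\Hom(\unit,P)$ is zero unless $P=T(2r-2)$, and it then has rank one. For this $P$, the module $\Hom(P,V_s)$ is zero if $s>0$ and has rank one if $s=0$. Thus $\Sk_R(B;V_s)=0$ for $s>0$, and $\Sk_R(B;\unit)$ is cyclic. The image of this cyclic module in $R$ contains $[r]\neq0$, so the map is injective.
\end{proof}

\begin{lemma}\label{L:handlebody}
If $H$ is a handlebody of positive genus, then $\iota_H$ is injective. If $H$ is a solid torus, so that $\K_R(H)=R[z]$, then $\J(H)$ is the ideal generated by $e_{r-1}$ and $h$.
\end{lemma}
\begin{proof}
Write $H$ as the thickening of a planar graph whose vertices have valence two or three. The discs $D_i$ dual to the edges cut $H$ into balls $B_v$. For a family $a=(a_i)$ of non-negative integers let $|a|=\sum a_i$. A graph has \emph{type} $a$ if it meets each $D_i$ in $a_i$ strands colored by $V$. Since every object is a retract of a sum of tensor powers of $V$, admissible graphs of this form span $\Sk_R(H)$.

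A \emph{turnback} of a crossingless matching in $B_v$ is an arc with both ends on the same side of the same disc. As the valence is at most three, each $B_v$ has at most one matching of type $a$ without turnbacks. Call $a$ \emph{realizable} if all these matchings exist, and let $m_a$ be their union. The multicurves $m_a$ form a basis of $\K_R(H)$, see \cite{Pr}.

We work modulo the span of the admissible graphs of types $a'$ with $|a'|<|a|$, which we call lower terms. We claim that the admissible graphs of type $a$ vanish if $a$ is not realizable, and are otherwise multiples of a single element $b_a$.

\smallskip\noindent
$\bullet$ Case 1: some $a_i$ is at least $r-1$. Fix one such $i$. The identity of $V^{\otimes a_i}$ is the sum of $f_{r-1}\otimes\mathrm{Id}$ and of diagrams with fewer through strands. So, modulo lower terms, we may insert $f_{r-1}$ in a collar of $D_i$, as an edge colored by $\St$. Thanks to this edge, we may now expand the graph into crossingless matchings in each ball, outside the collar. A turnback at another disc can be pushed through that disc. A turnback at $D_i$ can be pushed through $D_i$ after sliding the idempotent to the opposite side. Both give lower terms. What remains is a multiple of the multicurve $m_a$ with $f_{r-1}$ inserted at $D_i$, and we call this graph $b_a$.

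\smallskip\noindent
$\bullet$ Case 2: all the $a_i$ are at most $r-2$. Modulo lower terms, we may insert $f_{a_i}$ at every disc. Let $X_v$ be the tensor product of the objects $V_{a_i}$ around $v$. If $a$ is not realizable, then some $\Hom(\unit,X_v)$ is zero. The graph then vanishes, by Lemma \ref{L:ball} if $B_v$ contains a projective edge and by an admissible relation otherwise.

Suppose that $a$ is realizable. Then $\Hom(\unit,X_v)=Ry_v$, where $y_v$ is the usual trivalent or bivalent vertex. By Lemma \ref{L:ball}, $\Sk_R(B_v;X_v)$ is a submodule of $Ry_v$. It contains $y_v\sqcup o=\pm[r]y_v$, so it is $Ry_v$ or $hRy_v$. Let $B_v$ be a ball containing a projective edge of our graph, and evaluate all the other balls.

If $\Sk_R(B_w;X_w)=hRy_w$ for all $w$, then the part of the graph in $B_v$ is a multiple of $y_v\sqcup o$. In this case let $b_a$ be the disjoint union of $o$ and of the spin network formed by the $y_w$. Otherwise fix a vertex $w$, depending only on $a$, such that $y_w$ is represented by an admissible skein $\tilde y_w$. Let $b_a$ be the spin network with $\tilde y_w$ in place of $y_w$. If $v=w$, our graph is a multiple of $b_a$. If $v\neq w$, replace $y_w$ by $\tilde y_w$ and then evaluate $B_v$. Both steps are admissible and we again get a multiple of $b_a$.

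\smallskip
This proves the claim, so by induction the $b_a$ span $\Sk_R(H)$. Now $\iota_H(b_a)$ is $m_a$ or $\pm[r]m_a$, plus a combination of the $m_{a'}$ with $|a'|<|a|$. These images are linearly independent, and therefore $\iota_H$ is injective. For the solid torus use the graph with one vertex and one edge. Then $\iota_H(b_a)=z^{a-r+1}e_{r-1}$ for $a\geq r-1$. For $a\leq r-2$ we have $\Sk_R(B;V_a\otimes V_a)=hRy_v$. Indeed, capping $y_v$ gives the unit $\Delta_a$, whereas every closed admissible graph in a ball evaluates to a multiple of $\Delta_{r-1}$, by (T3) and the simplicity of $\St$. So $\iota_H(b_a)=\pm[r]e_a$, which gives the last statement.
\end{proof}

\begin{lemma}\label{L:twohandle}
Let $M'$ be obtained from $M$ by attaching a $2$-handle. If $\iota_M$ is injective, then so is $\iota_{M'}$.
\end{lemma}
\begin{proof}
Let $\gamma\subset\partial M$ be the attaching curve and let $N\subset M$ be a collar of the attaching annulus. Fix two points on one side of $N$. Let $\alpha$ and $\alpha'$ be the two crossingless arcs which join them, going around the annulus in opposite directions. The kernel of $\K_R(M)\to\K_R(M')$ is spanned by the elements $t\cup(\alpha-\alpha')$, where $t$ is a tangle in the complement of $N$ (see \cite{HP,Pr}).

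Let $\Omega=\sum_{n=0}^{r-2}\Delta_ne_n(\gamma)$. We recall Lickorish's identity \cite[Chapter 13]{Li}. For $n\leq r-2$, let $x_n$ be the union of $\alpha$ with $n$ parallel copies of $\gamma$, with $f_{n+1}$ inserted on these $n+1$ strands. Define $x_n'$ in the same way from $\alpha'$. Wenzl's recursion gives
$$x_n=\alpha\cup e_n(\gamma)-\frac{\Delta_{n-1}}{\Delta_n}x'_{n-1},\qquad
x'_n=\alpha'\cup e_n(\gamma)-\frac{\Delta_{n-1}}{\Delta_n}x_{n-1}.$$
Subtracting, multiplying by $\Delta_n$ and summing over $n$, we obtain in the Kauffman bracket skein module of $N$ with two boundary points
\begin{equation}\label{E:slide}
(\alpha-\alpha')\cup\Omega=\beta,\qquad\text{where }\beta=\Delta_{r-2}(x_{r-2}-x'_{r-2}).
\end{equation}
Both terms of $\beta$ contain $f_{r-1}$, so we regard $\beta$ as an admissible skein.

The union of $N$ with the handle is a ball in which $\alpha$ and $\alpha'$ are isotopic and $\gamma$ bounds a disc away from them. So $\beta$ evaluates to zero in this ball. By Lemma \ref{L:ball} it is zero in the admissible skein module of the ball. Hence
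\begin{equation}\label{E:beta}
t\cup\beta=0\quad\text{in }\Sk_R(M')\text{ for every }t.
\end{equation}

Now consider an element of the kernel of $\iota_{M'}$. By general position it is the image of some $s\in\Sk_R(M)$, and $\iota_M(s)=\sum_jc_j\,t_j\cup(\alpha-\alpha')$. Adding $\Omega$ along the boundary is a well defined operation on $\K_R(M)$ and on $\Sk_R(M)$. By \eqref{E:slide} and the injectivity of $\iota_M$,
$$s\cup\Omega=\sum_jc_j\,t_j\cup\beta\quad\text{in }\Sk_R(M).$$
In $\Sk_R(M')$ the right hand side vanishes by \eqref{E:beta}, while the left hand side is $\big(\sum_{n=0}^{r-2}\Delta_n^2\big)s$. This scalar reduces modulo $h$ to $-2r/(\zeta^2-\zeta^{-2})^2\neq0$, so it is a unit. Thus $s$ is zero in $\Sk_R(M')$.
\end{proof}

\subsection{Proof}
\begin{proof}[Proof of Theorem \ref{T:main}]
The manifold $M$ is obtained from a handlebody of positive genus by attaching $2$-handles and $3$-handles. Attaching a $3$-handle induces an isomorphism on $\K_R$ and a surjection on $\Sk_R$, so it preserves the injectivity of $\iota$. By Lemmas \ref{L:handlebody} and \ref{L:twohandle}, $\iota_M$ is therefore an isomorphism from $\Sk_R(M)$ onto $\J(M)$. Lemma \ref{L:base} gives $\Sk(M)\cong\J(M)/h\J(M)$.

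Apply the snake lemma to multiplication by $h$ on
$$0\to\J(M)\to\K_R(M)\to\Kb(M)\to0.$$
As $h$ kills $\Kb(M)$, we obtain the sequence \eqref{E:seq} with the connecting map $x\mapsto hx$. By \eqref{E:o} this is a non-zero multiple of $x\mapsto x\sqcup o$.
\end{proof}

\section{Proof of Theorem \ref{T:lens}}\label{S:lens}

Let $L=L(p,q)$. By \cite{HP}, $\K_R(L)$ is free of rank $\lfloor p/2\rfloor+1$. Let $\overline\J\subset\K(L)$ be the image of $\J(L)$, and set
$$c(m,n)=e_{m-1}(k_1)\cup e_{n-1}(k_2)\in\K(L).$$
By Corollary \ref{C:dim} it is enough to prove two statements:
\begin{enumerate}[(a)]
\item the $c(r,n)$ with $n\in\mathcal N$ form a basis of $\overline\J$,
\item the $c(1,n_m)$ with $m\in\mathcal M$ form a basis of $\Kb(L)=\K(L)/\overline\J$.
\end{enumerate}
In this section all computations are done at $A=\zeta$.

\subsection{The quantum torus}
Let $\Sigma$ be the Heegaard torus and let $\wedge$ be the intersection form on $H_1(\Sigma;\Z)$. Let $Q$ be the algebra with basis $X^v$, $v\in H_1(\Sigma;\Z)$, and product $X^vX^w=\zeta^{v\wedge w}X^{v+w}$. We call \emph{inversion} the automorphism $X^v\mapsto X^{-v}$, and superscripts $\pm$ denote its eigenspaces. By \cite{FG}, the skein algebra of $\Sigma$ is $Q^+$, a simple curve of class $v$ corresponding to $X^v+X^{-v}$.

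Let $\mu_i$ be the meridian of $H_i$ and let $\lambda_i$ be the longitude given by $k_i$. Set
$$P_1=Q/(X^{\mu_1}+1)Q,\qquad P_2=Q/Q(X^{\mu_2}+1).$$
The map $e_{n-1}(k_i)\mapsto X^{n\lambda_i}-X^{-n\lambda_i}$ is an isomorphism of $Q^+$-modules from $\K(H_i)$ onto $P_i^-$. Indeed, on both sides the longitude acts by the Chebyshev recursion and the meridian by $-\zeta^{2n}-\zeta^{-2n}$, and these two curves generate $Q^+$ because $\zeta^4\neq1$.

For $\eta=\pm1$ let
$$W_\eta=Q\big/\big((X^{\mu_1}+\eta)Q+Q(X^{\mu_2}+1)\big),$$
and let $W=W_1=P_1\otimes_QP_2$. The space $W_\eta$ is graded by $H_1(L;\Z)=\Z/p\Z$, where $\lambda_2$ has degree $1$ and $\lambda_1$ has degree $u$. Left multiplication by $X^{\mu_1}$ and right multiplication by $X^{\mu_2}$ make $Q$ a free module of rank $p$ over a ring of Laurent polynomials in two variables. So each graded piece of $W_\eta$ is a line, spanned by any $X^v$ of that degree.

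Inversion acts on $W_\eta$. It exchanges the degrees $n$ and $-n$ and is trivial in degree $0$. If $p$ is even, then $v=(\mu_1+\mu_2)/2$ is an integral class of degree $p/2$ and $X^v=X^{\mu_1}X^{-v}X^{\mu_2}$. So inversion acts by $\eta$ in degree $p/2$. It follows that $\dim W^+=\lfloor p/2\rfloor+1$ and that
\begin{equation}\label{E:anti}
\{X^{n\lambda_2}-X^{-n\lambda_2}\}_{n\in\mathcal N}\text{ is a basis of }W_\ve^-.
\end{equation}

\begin{lemma}\label{L:model}
There is an isomorphism $\K(L)\cong W^+$ which sends $c(m,n)$ to the class of $(X^{m\lambda_1}-X^{-m\lambda_1})(X^{n\lambda_2}-X^{-n\lambda_2})$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the crossed product of $Q$ by the inversion $s$, and let $\pi=(1+s)/2$. In $\mathcal B/\mathcal B\pi\mathcal B$ we have $s=-1$, so $X^{2\mu_1}=1$. Commuting this element with $X^{\lambda_1}$ gives $1-\zeta^4=0$ in this quotient, which is therefore zero. Thus $\mathcal B$ is Morita equivalent to $\pi\mathcal B\pi=Q^+$. Let $s$ act on each $P_i$ as minus the inversion. Then
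$$P_1^-\otimes_{Q^+}P_2^-\cong P_1\otimes_{\mathcal B}P_2\cong W^+.$$
The left hand side surjects onto $\K(L)$, and both have dimension $\lfloor p/2\rfloor+1$.
\end{proof}

\subsection{The reduced skein module}
Any graph in $L$ can be isotoped into $H_1$. By Lemma \ref{L:handlebody}, $\overline\J$ is spanned by the unions of $e_{r-1}(k_1)$ with parallel copies of $k_1$. Pushing these copies into $H_2$, we see that $\overline\J$ is spanned by the $c(r,n)$ with $n\geq1$.

Let $E=X^{r\lambda_1}-X^{-r\lambda_1}$ and $F=X^{2r\lambda_1}$. The element $F$ is central in $Q$. Since $X^{\pm r\lambda_1}X^{\mu_1}=\ve X^{\mu_1}X^{\pm r\lambda_1}$, left multiplication by $X^{\pm r\lambda_1}$ induces a bijection $W_\ve\to W$. So $E=(F-1)X^{-r\lambda_1}$ induces a map $W_\ve\to W$ with image $(F-1)W$, and this map anticommutes with inversion. By Lemma \ref{L:model},
\begin{equation}\label{E:red}
\overline\J=EW_\ve^-\qquad\text{and}\qquad\Kb(L)=C^+,\quad\text{where }C=W/(F-1)W.
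\end{equation}
The space $C$ is graded by $\Z/d\Z$.

\begin{lemma}\label{L:C}
If $m\in\mathcal M$, then the piece $C_m$ of degree $m$ is a line, spanned by any $X^v$ of that degree. The other pieces are zero.
\end{lemma}
\begin{proof}
The element $F$ permutes cyclically the $p/d$ lines of $W$ whose degree is congruent to $m$ modulo $d$, and $F^{p/d}$ acts on their sum by a scalar. If this scalar is $1$, each of these lines maps isomorphically onto $C_m$. Otherwise $C_m=0$.

Changing the sign of $\mu_2$ if necessary, write $p\lambda_1=\ell\mu_1+\mu_2$ with $\ell$ prime to $p$. For every integer $j$ and every class $w$ we have in $W$
\begin{equation}\label{E:mono}
X^{jp\lambda_1}X^w=(-1)^{j(\ell+1)}\,\zeta^{-j^2\ell\,\mu_1\wedge\mu_2}\;\zeta^{2j\,\mu_2\wedge w}\,X^w.
\end{equation}
To see this, write $X^{jp\lambda_1}$ as a multiple of $X^{j\ell\mu_1}X^{j\mu_2}$ and move $X^{j\mu_2}$ to the right of $X^w$.

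Take $j=2r/d$ and $w=m\lambda_2$. Since $j^2p=2r\cdot jp/d$, the scalar is $\kappa\zeta^{\pm2jm}$, where $\kappa=(-1)^{j(\ell+1)}\ve^{\ell jp/d}$. If $p$ is odd, then $j$ is even and $\kappa=1$. If $p$ is even, then $\ell$ is odd and $\kappa=\ve^{jp/d}$. So $\kappa=-1$ exactly when $\ve=-1$ and $v_2(p)=v_2(2r)$. Finally, the order of $\zeta^{2j}$ is $d$ if $\ve=-1$, and is the odd part of $d$ if $\ve=1$. In the latter case $4\nmid d$. In every case the solutions of $\kappa\zeta^{\pm2jm}=1$ form the set $\mathcal M$.
\end{proof}

\subsection{Proof}
\begin{proof}[Proof of Theorem \ref{T:lens}]
By \eqref{E:count}, \eqref{E:anti}, \eqref{E:red} and Lemma \ref{L:C},
$$|\mathcal M|=\dim W^+-\dim W_\ve^-\leq\dim C^+\leq\dim C=|\mathcal M|.$$
So $E$ is injective on $W_\ve^-$, which proves (a), and inversion is trivial on $C$. Hence in $\Kb(L)=C$ we have
\begin{equation}\label{E:c1}
c(1,n)=2\big(X^{\lambda_1}X^{n\lambda_2}-X^{-\lambda_1}X^{n\lambda_2}\big).
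\end{equation}
To prove (b) we show that $c(1,n_m)$ is a non-zero element of $C_m$. Let $n=n_m$. The second term of \eqref{E:c1} spans $C_m$ and the first has degree $m+2u$.

Suppose that $d\geq3$. As $u$ is prime to $d$, the class $m+2u$ is not in $\mathcal M$. (If $\mathcal M$ has two elements, then $d/2$ is odd and greater than $1$, so it does not divide $2u$.) Thus the first term vanishes and we are done.

Suppose that $d\leq2$, so that $n\in\{1,2\}$ and both terms span $C_m$. Let $\rho(n)$ be the ratio of the first to the second, and define $\rho(-n)$ in the same way. Write $2=jp+2rb$ with $j,b\in\Z$, so that $X^{2\lambda_1}=F^bX^{jp\lambda_1}$. By \eqref{E:mono},
$$\rho(n)/\rho(-n)=\zeta^{\pm4jn}.$$
Since inversion is trivial on $C$, we also have $\rho(-n)=\rho(n)^{-1}$. So if $\rho(n)=1$, then $r$ divides $jn$, and hence $r$ divides $2n$. The value $n=2$ occurs only when $d=2$ and $m=1$. In that case $r$ is odd, so it does not divide $4$. There remains the case $n=1$ and $r=2$. Then $\St=V$, so every non-empty link belongs to $\J(L)$. The non-zero space $\Kb(L)$ is therefore spanned by the empty link, which is $c(1,1)$. This proves (b).
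\end{proof}

\end{document}
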